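\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title{Zeta functions of birational surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
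  We determine which birational selfmaps of complex projective
  surfaces have an algebraic dynamical zeta function. The only
  obstruction is a curve of periodic points along which the multiplier
  varies. We also give maps whose zeta function has a natural
  boundary, whether or not periodic points are counted with
  multiplicity.
\end{abstract}

\maketitle

\section*{Introduction}
Let $f:X\dashrightarrow X$ be a birational selfmap of a smooth complex
projective surface. After blowing up $X$ we may assume,
by~\cite[Theorem~0.1]{DF}, that $f$ is \emph{algebraically stable}: the
forward orbit of an indeterminacy point of $f^{-1}$ never meets an
indeterminacy point of $f$. Denote by $N_n$ the number of isolated
solutions of $f^n(x)=x$ along whose orbit $f$ is a local isomorphism,
counted with multiplicity. The \emph{zeta function} of $f$ is
\begin{equation*}
  \zeta_f(t):=\exp\sum_{n\ge1}N_n\frac{t^n}{n}.
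\end{equation*}
If an iterate $f^r$ fixes the general point of an irreducible curve
$C$, then $\det Df^r$ is a rational function on $C$. We call $C$
\emph{resonant} when this function is nonconstant. A \emph{first
integral} is a nonconstant rational function on $X$ invariant under
$f$.
\begin{mainthm}
  Let $f$ be an algebraically stable birational surface map.
  \begin{itemize}
  \item[(i)] If $f$ has no resonant curve, or has a first integral,
    then $(N_n)$ satisfies a linear recurrence and some power of
    $\zeta_f$ is rational.
  \item[(ii)] In all other cases, $\zeta_f$ and $\sum N_nt^n$ are
    transcendental over $\C(t)$.
  \end{itemize}
\end{mainthm}
A power is needed in~(i): the involution $(x,y)\mapsto(-x,-y)$ of $\P^2$
has $\zeta_f^2=(1+t)/(1-t)$. Case~(ii) occurs for the cubic map
$f(x,y)=(y,y^2(1-y)/x)$ on the plane blown up at the origin. With
$\varphi$ denoting Euler's function, we show in
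Theorem~\ref{thm:example} that for this map
\begin{equation*}
  \zeta_f(t)=\frac{(1-t)^2}{1-3t+t^2}\prod_{d\ge1}(1-t^d)^{\varphi(d)},
\end{equation*}
so that the unit circle is a natural boundary. The phenomenon is not
caused by multiplicities. Theorem~\ref{thm:simple} provides a map with
the same natural boundary for which all the points counted by $N_n$ are
simple.

The zeta function of isolated periodic points, without multiplicities,
was introduced by Artin and Mazur~\cite{AM}, who raised the question of
its algebraicity. It is rational for Axiom~A
diffeomorphisms~\cite{Man} and for rational maps of the Riemann sphere
of degree at least two~\cite{Hin}. It can fail to converge for smooth
diffeomorphisms~\cite{Kal}, and can be transcendental for polynomials in
positive characteristic~\cite{Bri}. For some families of birational
maps of the complex plane, rational expressions were conjectured by
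Abarenkova, Angl\`es d'Auriac, Boukraa, Hassani and
Maillard~\cite{AABHM}. The results above answer the question of Artin
and Mazur for birational surface maps in the negative, and describe
exactly the exceptions when multiplicities are counted.

When there are no curves of periodic points, $N_n$ was estimated with the
Lefschetz formula by Favre~\cite{Fav} and by Diller and Favre~\cite{DF}.
On a rational surface one obtains $N_n=\la^n+O(1)$ as soon as the
dynamical degree $\la$ exceeds one. The work closest to ours is that of
Iwasaki and Uehara~\cite{IU}. Using a fixed point formula of
Saito~\cite{Sai}, they allowed curves of periodic points for maps that
preserve a meromorphic $2$-form, under a restriction on the periodic
curves in its polar set. Without such hypotheses, Xie~\cite{Xie} proved
that periodic points are Zariski dense when $\la>1$, and Dinh, Nguyen
and Truong~\cite{DNT} gave asymptotic upper bounds for their number.
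Corollary~\ref{cor:asymp} below says that $N_n=\la^n+O(1)$ holds
precisely when there is no resonant curve. The cubic map above preserves
a $2$-form, so some restriction as in~\cite{IU} is necessary.

The mechanism is as follows. On a resonant curve the multiplier takes
every root of unity as a value. A fixed point where it has order $d$
hides a positive number of cycles of period $d$: these contribute to
the Lefschetz number but not to $N_n$. (For cycles hidden at an
\emph{isolated} fixed point, see~\cite{Zha}.) This gives an exact
formula for $N_n$.

We have no good upper bound for the number of hidden cycles, so
transcendence cannot be read off from growth. We use instead that this
number is the same at Galois conjugate points. The resulting
congruences force the singularities of an algebraic generating series
to be roots of unity, and this leads to a contradiction. We do not
prove that the unit circle is a natural boundary for \emph{every} map
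in case~(ii); see Remark~\ref{rmk:boundary}.

There are four sections. The first collects local and global facts
about periodic points, and the second establishes the formula for
$N_n$. The Main Theorem is proved in Section~3, and the examples occupy
Section~4.

\smallskip
\noindent\emph{Remark on the setting}. The alternative in the Main
Theorem does not depend on the stable model
(Remark~\ref{rmk:model}). Nor does it depend on our discarding the
cycles along which $f$ or $f^{-1}$ is holomorphic but not invertible.
There are finitely many of them, and by Lemma~\ref{lem:SS} including
them changes $N_n$ by a periodic sequence.

%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%
\section{Periodic points}
In the first three sections, $f:X\dashrightarrow X$ is birational and
algebraically stable.

\subsection{Stable maps}
Let $I^\pm$ be the indeterminacy set of $f^{\pm1}$. It is finite, and
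consists of the images of the curves contracted by $f^{\mp1}$. Let
$I^\pm_\infty$ be the set of points whose orbit under $f^{\pm1}$ meets
$I^\pm$. We shall use the following fact and its analogue for $f^{-1}$:
\begin{itemize}
\item[($*$)] if $x\notin I^+$ and $f(x)\notin I^-$, then $f$ is a local
  isomorphism at $x$, and $f^{-1}(f(x))=x$.
\end{itemize}
\begin{lem}\label{lem:orbits}
  The sets $I^+_\infty$ and $I^-_\infty$ are disjoint and countable.
  If $x\notin I^+_\infty$ and $f^k(x)\notin I^-_\infty$, then $f$ is a
  local isomorphism at $x,\dots,f^{k-1}(x)$, and $x\notin I^-_\infty$.
\end{lem}
\begin{proof}
  Suppose the backward orbit of $x$ first meets $I^-$ at $p=f^{-k}(x)$.
  By stability the forward orbit of $p$ avoids $I^+$, so $x=f^k(p)$
  by~($*$). Hence $I^-_\infty$ is countable and disjoint from
  $I^+_\infty$. In particular $f^{-1}$ is stable, and $I^+_\infty$ is
  countable too. The last assertion follows from~($*$) by descending
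  induction.
\end{proof}
We say that $x$ is \emph{periodic} if $x\notin I^+_\infty$ and
$f^r(x)=x$, or if $x\notin I^-_\infty$ and $f^{-r}(x)=x$, for some
$r\ge1$. The least such $r$ is the \emph{period}, and the holomorphic
germ $f^{\pm r}$ is the \emph{return map}. A periodic point is
\emph{regular} if it lies in neither of the sets $I^\pm_\infty$, that is,
if $f$ is a local isomorphism along its cycle. Otherwise it is
\emph{singular}. By~($*$) a singular cycle meets $I^+\cup I^-$, so there
are finitely many singular periodic points.

Let $\Gamma_n\subset X\times X$ be the graph of $f^n$ and $\Delta$ the
diagonal. We view $\Fix_n:=\Gamma_n\cap\Delta$ as a subscheme of $X$. By
Lemma~\ref{lem:orbits}, near each point of $\Fix_n$ the surface
$\Gamma_n$ is the graph of a holomorphic germ $f^{n}$, or the transposed
graph of a holomorphic germ $f^{-n}$. Thus $\Gamma_n$ is smooth along
$\Fix_n$, and the points of $\Fix_n$ are the periodic points of period
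dividing $n$.

\subsection{Germs}
For a holomorphic germ $g:(\C^2,0)\to(\C^2,0)$, let $J(g)$ be the ideal
generated by the components of $g-\id$. The next lemma is the argument
of Shub and Sullivan~\cite{SS}, phrased in terms of ideals.
\begin{lem}\label{lem:SS}
  Let $k$ be a common multiple of the orders of those eigenvalues of
  $Dg(0)$ that are roots of unity. Then $J(g^n)=J(g^{\gcd(n,k)})$ for
  all $n\ge1$.
\end{lem}
\begin{proof}
  Put $e=\gcd(n,k)$ and $h=g^e$. For each $j$ we can write
  $h^j\circ h-h^j=A_j\cdot(h-\id)$, where $A_j$ is a holomorphic matrix
  with $A_j(0)=Dh(0)^j$. Hence $g^n-\id=A\cdot(h-\id)$ with
  $A(0)=\sum_{j<n/e}Dh(0)^j$. An eigenvalue $\alpha$ of $Dg(0)$ with
  $\alpha^n=1$ satisfies $\alpha^e=1$, so $A(0)$ is invertible.
\end{proof}
\begin{lem}\label{lem:hidden}
  Suppose that $g$ fixes pointwise a smooth curve $C$ through $0$, with
  ideal $I_C$, and put $\mu:=\det Dg|_C$. Assume that $\xi:=\mu(0)$ is a
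  root of unity of order $d\ge2$ and that $d\mu(0)\ne0$. Then
  $J(g^d)=I_C\cdot\mathfrak a$, where $\mathfrak a$ has colength $md-1$
  for some $m\in\{1,2,\dots,\infty\}$.

  If $m\ge2$, there is a formal arc $\gamma$ through $0$, transverse to
  $C$, such that $g(\gamma(\tau))\equiv\gamma(\xi\tau)\bmod\tau^{d+1}$.
\end{lem}
\begin{proof}
  The eigenvalues of $Dg(0)$ are $1$ and $\xi$. By the Poincar\'e--Dulac
  theorem there are formal coordinates in which $g$ commutes with its
  linear part $(u,v)\mapsto(u,\xi v)$. The second component of $g-\id$
  is then $v$ times a unit, so $C=\{v=0\}$ and
  \begin{align*}
    g(u,v)&=\bigl(u+v^d\alpha(u,v^d),\ v\,\beta(u,v^d)\bigr),\\
    g^d(u,v)&=\bigl(u+v^dA(u,v^d),\ v+vB(u,v^d)\bigr).
  \end{align*}
  Here $\beta(u,0)=\mu(u)$, $B(u,0)=\mu(u)^d-1$ and
  $A(0,0)=d\,\alpha(0,0)$. As $B(u,0)$ has a simple zero at the origin,
  the equation $B(u,w)=0$ is solved by a series $u=\psi(w)$. The ideal
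  $\mathfrak a=(v^{d-1}A,B)$ therefore has colength
  \begin{equation*}
    d-1+d\,\ord_wA(\psi(w),w).
  \end{equation*}
  If $m\ge2$, then $\alpha(0,0)=0$ and we can take
  $\gamma(\tau)=(0,\tau)$.
\end{proof}

\subsection{Curves of periodic points}
\begin{defi}
  A curve of periodic points is an irreducible curve $C$ contained in
  some $\Fix_n$. The least such $n$ is denoted by $r_C$. The multiplier
  of $C$ is the rational function $\mu_C:=\det Df^{r_C}|_C$.
\end{defi}
All but finitely many points of $C$ are regular of period exactly $r_C$,
and their return map has eigenvalues $1$ and $\mu_C$. In particular
$C\subset\Fix_n$ iff $r_C$ divides $n$. We write $\deg\mu_C$ for the
degree of $\mu_C$ as a map from the normalization $\tilde C$ to $\P^1$.
It is positive exactly when $C$ is resonant.

The following is a special case of a theorem of Cantat~\cite{Can}. We
recall the argument, which is short.
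\begin{prop}\label{prop:finite}
  If $f$ has infinitely many curves of periodic points, then it has a
  first integral.
\end{prop}
\begin{proof}
  The map $f$ permutes these curves with finite orbits. Let
  $B_1,B_2,\dots$ be the sums over distinct orbits, with local
  equations $h_1,h_2,\dots$. Whenever a finite combination
  $\sum a_iB_i$ has zero class in $H^1(X,\Omega^1_X)$, there is a
  rational $1$-form $\omega$ such that $\omega-\sum a_i\,d\log h_i$ is
  locally holomorphic. Such forms make up a space of infinite
  dimension. The form $f^*\omega-\omega$ has at most simple poles, all
  on the curves contracted by $f$, so it lies in a fixed space of finite
  dimension. Hence there are three invariant forms that are independent
  over $\C$. Choose among them a maximal family independent over
  $\C(X)$, and express one of the others in terms of it. The
  coefficients are invariant, and not all constant.
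\end{proof}
\begin{prop}\label{prop:integral}
  If $f$ has a first integral, then there is $k\ge1$ such that $N_n$
  depends only on $\gcd(n,k)$.
\end{prop}
\begin{proof}
  Let $A$ be the set of regular periodic points that are isolated in
  some $\Fix_n$. By Lemma~\ref{lem:SS} it suffices to show that $A$ is
  finite. At a point where the first integral is a holomorphic
  submersion to $\P^1$, we can use it as a coordinate, and $\Fix_n$ is
  given by a single equation. Such a point is not in $A$, so $A$ is not
  Zariski dense.

  Suppose that the closure of $A$ contains an irreducible curve $C$. As
  $f(A)=A$, some iterate of $f$ induces an automorphism of $\tilde C$.
  It has infinitely many periodic points, hence finite order. So $C$ is
  a curve of periodic points. But a point of $C$ of period $r_C$ is not
  in $A$, a contradiction.
\end{proof}

%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
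%
\section{Counting}\label{sec:count}
In this section we assume that $f$ has only finitely many curves of
periodic points. In particular $\Fix_n\ne X$ for all $n$.

\subsection{Lefschetz numbers}
Set
\begin{equation*}
  \Lambda_n:=(\Gamma_n\cdot\Delta)
  =\sum_i(-1)^i\tr\bigl((f^n)^*|H^i(X,\Q)\bigr).
\end{equation*}
Stability implies $(f^n)^*=(f^*)^n$ on $H^{1,1}$, see~\cite[\S1]{DF}. The
same identity holds on holomorphic forms, hence on $H^1$ and on all of
$H^2$, and by duality on $H^3$. So $(\Lambda_n)$ satisfies a linear
recurrence and $\exp\sum\Lambda_nt^n/n$ is rational.

Write the ideal of $\Fix_n$ as $\cO_X(-D_n)\cdot\mathfrak a_n$, where
$D_n$ is an effective divisor and $\mathfrak a_n$ has finite colength.
Let $\nu_n(x)$ be the colength of $\mathfrak a_n$ at $x$. At an isolated
point of $\Fix_n$ this is the usual multiplicity. We note that
\begin{itemize}
\item[($**$)] if $x$ lies on $D_n$ and $Df^{\pm n}(x)\ne\id$, then $D_n$
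  is reduced and smooth at $x$, and $\nu_n(x)=0$.
\end{itemize}
Indeed, the ideal of $\Fix_n$ then contains a function with nonzero
differential. In particular, a resonant curve in $\Fix_n$ has
coefficient one in $D_n$.

The next formula is a variant of the one in~\cite{Sai}.
\begin{prop}\label{prop:excess}
  Summing over the curves of periodic points $C$ with $r_C|n$, we have
  \begin{equation*}
    \Lambda_n=-(K_X+D_n)\cdot D_n
    +\sum_{C}\frac{n}{r_C}\deg\mu_C+\sum_{x\in X}\nu_n(x).
  \end{equation*}
\end{prop}
\begin{proof}
  Let $\cN$ be the normal bundle of $\Gamma_n$, which is defined near
  $\Fix_n$. The ideal $\mathfrak a_n$ is locally generated by two
  elements, so the residual intersection
  formula~\cite[\S\S9.1--9.2]{Ful} gives
  \begin{equation*}
    \Lambda_n=c_1(\cN)\cdot D_n-D_n^2+\sum_x\nu_n(x).
  \end{equation*}
  Let $p_1,p_2:\Gamma_n\to X$ be the projections and $R$ the ramification
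  divisor of $p_1$. By adjunction $c_1(\cN)=R-p_2^*K_X$. Let $C$ be a
  component of $D_n$. Where $f^n$ is holomorphic, $R$ misses $C$ and
  $\mu_C$ has no pole. Where $f^{-n}$ is holomorphic, $R$ is defined by
  the Jacobian of $f^{-n}$, whose restriction to $C$ is
  $\mu_C^{-n/r_C}$. Thus $R\cdot C$ is the number of poles of
  $\mu_C^{n/r_C}$ on $\tilde C$, namely $(n/r_C)\deg\mu_C$. When this
  number is nonzero, $C$ has coefficient one in $D_n$.
\end{proof}

\subsection{Resonant points}
Let $S$ be the finite set consisting of
\begin{itemize}
\item the singular periodic points;
\item the singularities of the union of all curves of periodic points;
\item on each such curve $C$, the points of period less than $r_C$;
\item on each resonant curve $C$, the points where $\mu_C=1$ or
  $d\mu_C=0$.
\end{itemize}
\begin{defi}
  A resonant point is a point $x\notin S$, lying on a resonant curve
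  $C$, at which $\mu_C$ is a root of unity. We write $d(x)\ge2$ for the
  order of $\mu_C(x)$, and $r(x):=r_C$.
\end{defi}
By Lemmas~\ref{lem:SS} and~\ref{lem:hidden}, to each resonant point is
attached an integer $m(x)\ge1$ such that
\begin{equation}\label{eq:m}
  \nu_n(x)=m(x)d(x)-1\quad\text{whenever $r(x)d(x)$ divides $n$}.
\end{equation}
It is finite because $C$ is the only curve of periodic points through
$x$. The map $f$ permutes the resonant points and preserves $r$, $d$ and
$m$.
\begin{thm}\label{thm:formula}
  There are $k\ge1$ and integers $P_n$, depending only on $\gcd(n,k)$,
  such that
  \begin{equation*}
    N_n=\Lambda_n-P_n-E_n,\qquad
    E_n:=\sum_{r(x)d(x)|n}m(x)d(x).
  \end{equation*}
  The sum is over resonant points.
\end{thm}
\begin{proof}
  Consider the points of $S$ and of the nonresonant curves of periodic
  points. Only finitely many periods and eigenvalues of return maps
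  occur at these points. By Lemma~\ref{lem:SS} we can choose $k$ so that
  the germ of $\Fix_n$ at each of them depends only on $\gcd(n,k)$. We
  also require $k$ to be divisible by every $r_C$, and by $r_C$ times
  the order of any root of unity that is a value of $\mu_C$ at a point
  of $\tilde C$ above $S$. Call a sequence \emph{negligible} if it
  depends only on $\gcd(n,k)$.

  The divisor $D_n$ depends only on $\gcd(n,k)$, so the first term in
  Proposition~\ref{prop:excess} is negligible. In the second term,
  $(n/r_C)\deg\mu_C$ is the number of zeros of $\mu_C^{n/r_C}-1$ on a
  resonant curve $\tilde C$. The zeros above $S$ contribute a negligible
  sequence. The others are simple, and are the resonant points
  $x\in C$ with $r(x)d(x)|n$.

  In the third term, the regular isolated points of $\Fix_n$ contribute
  $N_n$. Among the remaining points, those in $S$ or on a nonresonant
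  curve contribute a negligible sequence. At the others $\nu_n$ vanishes
  by~($**$), except at the resonant points with $r(x)d(x)|n$, where it
  is given by~\eqref{eq:m}. Each of these points thus contributes
  $1+(m(x)d(x)-1)$ in total.
\end{proof}
By M\"obius inversion, a sequence of integers depending only on
$\gcd(n,k)$ has the form $P_n=\sum_{j|\gcd(n,k)}c_j$ with $c_j\in\Z$, and
then
\begin{equation}\label{eq:periodic}
  \exp\sum_nP_n\frac{t^n}n=\prod_{j|k}(1-t^j)^{-c_j/j}.
\end{equation}
Grouping the resonant points into cycles, we obtain:
\begin{cor}\label{cor:product}
  We have $\zeta_f=\zeta_0\cdot\prod(1-t^{r(x)d(x)})^{m(x)}$, where the
  product is over the cycles of resonant points, and $\zeta_0$ is a
  rational function times a function of the form~\eqref{eq:periodic}.
\end{cor}

%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%
\section{Transcendence}

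\subsection{Congruences}
We keep the assumption and notation of Section~\ref{sec:count}.
\begin{prop}\label{prop:cong}
  For all sufficiently large primes $\ell$ and $q$, and all $n\ge1$:
  \begin{itemize}
  \item[(a)] $E_{\ell n}\equiv E_n\bmod\ell$;
  \item[(b)] $E_{\ell n}\equiv E_n\bmod q$ if $\ell\equiv1\bmod q$.
  \end{itemize}
\end{prop}
\begin{proof}
  Let $b(r,d)$ be the sum of the $m(x)$ over the resonant points with
  $r(x)=r$ and $d(x)=d$, so that $E_n=\sum_{rd|n}d\,b(r,d)$. Choose a
  finitely generated field $K\subset\C$ over which $X$, $f$, $S$ and each
  curve of periodic points are defined. Let $\kappa$ be the degree of
  the number field $K\cap\overline\Q$.

  The resonant points are algebraic over $K$. The Galois group of $K$
  permutes them and preserves $r$ and $d$. It also preserves $m$,
  by~\eqref{eq:m}. The field of definition of $x$ contains the root of
  unity $\xi=\mu_C(x)$, so the size of the Galois orbit of $x$ is a
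  multiple of
  \begin{equation*}
    [K(\xi):K]=\varphi(d(x))/[K\cap\Q(\xi):\Q].
  \end{equation*}
  Therefore $\varphi(d)$ divides $\kappa\,b(r,d)$.

  Take $\ell$ larger than every $r_C$, and $q>\kappa$. If $r_Cd$ divides
  $\ell n$ but not $n$, then $\ell$ divides $d$. This gives~(a). If
  moreover $\ell\equiv1\bmod q$, then $q$ divides $\varphi(d)$, hence
  $b(r_C,d)$. This gives~(b).
\end{proof}

\subsection{Algebraic series}
As in~\cite{Bri}, we study the generating series by reducing it modulo a
prime. Here the reduction serves to locate the singularities. We also
use Fatou's theorem~\cite{Fat}: an algebraic power series with integer
coefficients that converges in the open unit disk is rational, and its
poles are roots of unity.
\begin{thm}\label{thm:series}
  Let $(E_n)$ be any sequence of integers satisfying the conclusion of
  Proposition~\ref{prop:cong}. If $E(t):=\sum_{n\ge1}E_nt^n$ is
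  algebraic over $\C(t)$, then $(E_n)$ is bounded.
\end{thm}
\begin{proof}
  We first show that $E$ converges in the unit disk. Suppose not. Then
  $E$ has a singular point $b$ on its circle of convergence, with
  $0<|b|<1$. The Puiseux expansion at $b$ shows that, for some $j\ge0$,
  the series $G:=(t\frac d{dt})^jE$ is unbounded as $t\to b$. It is
  algebraic, and its coefficients $n^jE_n$ are integers that still
  satisfy~(b).

  Let $P\in\Z[t,y]$ be an irreducible polynomial with $P(t,G)=0$, and
  $p(t)$ its leading coefficient in $y$. Then $p(b)=0$. Since $G$ has
  rational coefficients, $P$ is absolutely irreducible. By the
  Bertini--Noether theorem, so is its reduction $\bar P$ modulo any
  large prime $q$. Fix such a prime, and let
  $B\subset\overline\F_q^{\,*}$ be the set of nonzero roots of $\bar p$.
  For $\beta\in\overline\F_q^{\,*}$, let $\cO_\beta$ be the local ring of
  $\overline\F_q[t]$ at $\beta$. As $\bar P/\bar p$ is the minimal
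  polynomial of $\bar G$, and $\bar P$ is not divisible by $t-\beta$, the
  series $\bar G$ is integral over $\cO_\beta$ iff $\beta\notin B$.

  Let $M$ be the order of the group generated by $B$, and $a$ an integer
  prime to $M$. Since $q$ does not divide $M$, there is a prime $\ell$
  with $\ell\equiv a\bmod M$ and $\ell\equiv1\bmod q$. By~(b),
  \begin{equation}\label{eq:trace}
    \sum_{\eta^\ell=1}\bar G(\eta t)=\bar G(t^\ell)
    \quad\text{in }\overline\F_q[[t]].
  \end{equation}
  Take $\beta\in B$. For $\eta\ne1$ we have $\eta\beta\notin B$, because
  $\ell$ is prime to $M$. So $\bar G(\eta t)$ is integral over
  $\cO_\beta$. If $\beta^\ell$ were not in $B$, then $\bar G(t^\ell)$
  would be integral over $\cO_\beta$ as well, and by~\eqref{eq:trace} so
  would $\bar G$. Hence $\beta^a=\beta^\ell\in B$.

  As $a$ is arbitrary, $B$ contains all the generators of the cyclic
  group generated by $\beta$. Their number is then at most $\deg p$. So
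  there is $h\ge1$, independent of $q$, with $\beta^h=1$ for all
  $\beta\in B$. The algebraic number $b^h-1$ thus vanishes modulo
  infinitely many primes. It follows that $b^h=1$, contradicting
  $|b|<1$.

  By Fatou's theorem, there are now $h\ge1$ and polynomials
  $Q_a\in\Q[T]$ such that $E_n=Q_a(n)$ for large $n\equiv a\bmod h$. Fix
  such an $n$. For every large prime $\ell\equiv1\bmod h$, condition~(a)
  gives $Q_a(n)\equiv Q_a(\ell n)\equiv Q_a(0)\bmod\ell$. Hence
  $E_n=Q_a(0)$, and $(E_n)$ is bounded.
\end{proof}
\begin{proof}[Proof of the Main Theorem]
  If $f$ has a first integral, apply Proposition~\ref{prop:integral}
  and~\eqref{eq:periodic}. Otherwise Proposition~\ref{prop:finite} allows
  us to use Section~\ref{sec:count}. If there is no resonant curve, then
  $E_n=0$, and~(i) follows from Theorem~\ref{thm:formula} and
  Corollary~\ref{cor:product}.

  Suppose $C$ is resonant. Then $\mu_C:\tilde C\to\P^1$ is onto, so for
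  every large $d$ there is a resonant point on $C$ with $d(x)=d$. Hence
  $E_{r_Cd}\ge d$, and $\sum E_nt^n$ is transcendental by
  Theorem~\ref{thm:series}. By Theorem~\ref{thm:formula}, so is
  $\sum N_nt^n=t\zeta_f'/\zeta_f$, and therefore so is $\zeta_f$.
\end{proof}
\begin{cor}\label{cor:asymp}
  Assume that $b_1(X)=0$ and that $f$ has dynamical degree $\la>1$. Then
  $N_n=\la^n+O(1)$ iff $f$ has no resonant curve.
\end{cor}
\begin{proof}
  By~\cite{DF}, such a map preserves no fibration, so it has no first
  integral. Moreover $\la$ is a simple eigenvalue of $f^*$ on $H^{1,1}$
  and the other eigenvalues have modulus at most
  one~\cite[Theorem~0.3]{DF}. As $f^*$ is unitary on $H^{2,0}$, we get
  $\Lambda_n=\la^n+O(1)$. We have just seen that $E_n$ vanishes if there
  is no resonant curve, and is unbounded otherwise.
\end{proof}
\begin{rmk}\label{rmk:model}
  All stable models carry the same resonant curves. Indeed, let
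  $\pi:X'\to X$ be a birational morphism, and $C\subset X'$ a curve
  contracted to a point $y$ and fixed pointwise by the lift $g$ of
  $f^n$. Then $y\in\Fix_n$, and after exchanging $f$ and $f^{-1}$ we may
  assume $f^n$ holomorphic at $y$. If the Jacobian of $\pi$ vanishes to
  order $a$ along $C$, the relation $\pi\circ g=f^n\circ\pi$ gives
  $(\det Dg|_C)^{a+1}=\det Df^n(y)$. So $C$ is not resonant.
\end{rmk}
\begin{rmk}\label{rmk:boundary}
  Suppose that in case~(ii) we have $\log m(x)=o(d(x))$. Then the product
  in Corollary~\ref{cor:product} converges in the unit disk. It has
  integer coefficients and is not rational, so the unit circle is its
  natural boundary by the P\'olya--Carlson theorem~\cite{Car}. We do not
  know whether this estimate on $m(x)$ always holds.
\end{rmk}

%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%
\section{Examples}
From now on $X$ is the blowup of $\P^2\supset\C^2$ at the origin. The
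exceptional curve $C$ is parametrized by $u=y/x$, and
\begin{equation*}
  f(x,y):=\bigl(y,\ y^2(1-y)/x\bigr).
\end{equation*}
This map preserves the form $\omega:=dx\wedge dy/xy$, and exchanging $x$
and $y$ conjugates it to its inverse.

\subsection{An explicit zeta function}
\begin{thm}\label{thm:example}
  The map $f$ is algebraically stable on $X$. With
  $\la=(3+\sqrt5)/2$, we have
  \begin{equation*}
    N_n=\la^n+\la^{-n}-2-\sum_{d|n}d\,\varphi(d)
    \quad\text{for all $n\ge1$}.
  \end{equation*}
  The function $\zeta_f$ is meromorphic in the unit disk and has the
  unit circle as a natural boundary.
\end{thm}
Thus the recurrence $x_{j+1}x_{j-1}=x_j^2(1-x_j)$ has
$0,2,9,34,100,\dots$ solutions in $\C^*$ with period dividing
$1,2,3,4,5,\dots$, counted with multiplicity.
\begin{proof}
  In the chart $(x,u)$, where $C=\{x=0\}$, we have
  $f(x,u)=(xu,u(1-xu))$, with Jacobian $u(1-xu)$. The line $\{u=0\}$ is
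  contracted to the fixed point $o:=(0,0)$, where the eigenvalues are
  $0$ and $1$. The curve $\{xu=1\}$ is contracted to $(1,0)$, which maps
  to $o$. The complement of the chart consists of two curves. From the
  expression $f=[xyz:y^2(z-y):xz^2]$, both are contracted to $[0:1:0]$,
  a fixed point where $f$ is holomorphic with zero derivative.

  So $f$ is stable. Its singular periodic points are $o$, $[0:1:0]$ and
  their mirror images. The last two, $[0:1:0]$ and $[1:0:0]$, are simple
  isolated points of each $\Fix_n$, and they are the only periodic
  points on the line at infinity, which is contracted. Every curve other
  than $C$ meets this line. Hence $C$ is the only curve of periodic
  points, and $r_C=1$, $\mu_C=u$. If $H$ is the class of a line, then
  $f^*H=3H-C$ and $f^*C=H$, so that $\Lambda_n=2+\la^n+\la^{-n}$.

  Near a point of $C$ with $u\ne0,\infty$ we can use the coordinates
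  $(u,y)$, in which
  \begin{equation}\label{eq:uy}
    f(u,y)=\bigl(u(1-y),\ uy(1-y)\bigr).
  \end{equation}
  At $u=1$ the derivative is a nontrivial unipotent matrix, so
  $\nu_n=0$ there by~($**$). We claim that $m=1$ at every root of unity
  $\xi$ of order $d\ge2$. The proof rests on a positivity property like
  that of the perturbation series of the semistandard map~\cite{GP}.

  Suppose $m\ge2$, and let $\gamma=(u(\tau),y(\tau))$ be the arc given by
  Lemma~\ref{lem:hidden}. After rescaling $\tau$, write
  \begin{equation*}
    u=\xi\exp\sum_{k\ge1}a_k\tau^k,\quad
    y=\tau\exp\sum_{k\ge1}b_k\tau^k,\quad
    -\log(1-y)=\sum_{k\ge1}c_k\tau^k.
  \end{equation*}
  By~\eqref{eq:uy}, $u(\xi\tau)\equiv u(\tau)(1-y(\tau))$ and
  $y(\xi\tau)\equiv u(\xi\tau)y(\tau)$ modulo $\tau^{d+1}$. Taking
  logarithms, we find
  \begin{equation*}
    (\xi^k-1)a_k=-c_k\quad(k\le d),\qquad
    (\xi^k-1)b_k=\xi^ka_k\quad(k<d).
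  \end{equation*}
  Hence $c_d=0$, and $b_k=c_k/|\xi^k-1|^2$ for $k<d$. But $c_k$ is a
  polynomial in $b_1,\dots,b_{k-1}$ with nonnegative coefficients and
  constant term $1/k$. By induction $c_k>0$ for all $k\le d$. This
  contradiction proves the claim.

  Since $-(K_X+C)\cdot C=2$, Proposition~\ref{prop:excess} now reads
  \begin{equation*}
    2+\la^n+\la^{-n}=2+n+\Bigl(N_n+2+\sum_{d|n}(d-1)\varphi(d)\Bigr).
  \end{equation*}
  As $\sum_{d|n}\varphi(d)=n$, this is the stated formula. It gives the
  expression for $\zeta_f$ in the introduction, and the last assertion
  follows from Remark~\ref{rmk:boundary}.
\end{proof}

\subsection{Perturbations}
We do not know whether the isolated periodic points of $f$ are all
simple. To remove multiplicities we compose $f$ with quadratic maps, and
prove a Kupka--Smale type statement in the resulting finite dimensional
family. For such a statement about H\'enon maps, see~\cite{BHI}.
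\begin{defi}
  A birational selfmap $g$ of $X$ is admissible if:
  \begin{itemize}
  \item[(A1)] $g$ is algebraically stable, and $C$ is its only curve of
    periodic points;
  \item[(A2)] $r_C=1$, $\mu_C=u$, and $\nu_n=d-1$ at each point of $C$
    where $u$ is a root of unity of order $d$ dividing $n$;
  \item[(A3)] for $0<k<l$ and general $p\in\P^2$, the points $p$,
    $g^k(p)$, $g^l(p)$ are not collinear.
  \end{itemize}
\end{defi}
The map $f$ is admissible. To check~(A3), start the recurrence with
$(x_0,x_1)=(T,T^2)$. The degrees of the $x_j$ in $T$ are
$1,2,5,13,\dots$, an increasing and strictly convex sequence. So the
term $x_kx_{l+1}$ dominates in the determinant with rows
$(1,x_j,x_{j+1})$, $j=0,k,l$.

Let $\cP$ be the irreducible variety of systems of homogeneous
coordinates $[s:w:z]$ on $\P^2$ in which the origin is $[0:0:1]$. Given
such coordinates and $\e\in\C$, put
\begin{equation*}
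  h_\e:=[sz:wz+\e s^2:z^2],\qquad L:=\{z=0\},\qquad a:=[0:1:0]\in L.
\end{equation*}
The $h_\e$ form the flow of a vector field $V$ on $X\setminus L$, and fix
$C$ pointwise with multiplier one. For $\e\ne0$, the map $h_\e$
contracts $L$ to $a$, which is its only indeterminacy point. In the
chart $s=1$ we have $h_\e(w,z)=(w+\e/z,z)$ and $V=z^{-1}\partial_w$.
\begin{lem}\label{lem:jets}
  Let $A\subset X\setminus C$ be finite. A nonzero linear form on the
  space of $1$-jets of vector fields along $A$ does not vanish on $V$
  for general coordinates.
\end{lem}
\begin{proof}
  We must show that the jets of the fields $V$ span the whole space. For
  general coordinates, $A$ lies in the chart $s=1$ and $z$ is injective
  on $A$. Replacing $z$ by $z-cs$, we obtain the fields
  $(z-c)^{-1}\partial_w$ for almost all $c$. Their span contains the jets
  that agree with $\partial_w$, or with $(z-z(p))\partial_w$, at one
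  point $p\in A$ and vanish at the others.

  As the coordinates vary, the jets of the second kind span all
  trace-free linear jets at $p$. The jets of the first kind are those of
  the projective vector fields $s\partial_w$, whose values span $T_pX$.
  Since $\mathfrak{sl}_2$ is spanned by nilpotent elements, the span of
  these fields contains $s\partial_s-w\partial_w$ for every system in
  $\cP$. If $p=[1:0:0]$, this field is $-2w\partial_w-z\partial_z$ in
  the chart $s=1$, and has nonzero trace.
\end{proof}
We shall use the following principle. If a constructible condition on
$\cP\times\C^*$ holds for very general coordinates and all sufficiently
small $\e\ne0$, then it holds on a dense Zariski open set. Countably many
such conditions therefore hold at a very general point of
$\cP\times\C^*$.
\begin{prop}\label{prop:perturb}
  Let $g$ be admissible and set $g_\e:=g\circ h_\e$.
  \begin{itemize}
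  \item[(i)] Fix very general coordinates and $n\ge1$. Let $\e_i\to0$ be
    nonzero, and let $p_i\notin C$ be a fixed point of $g_{\e_i}^n$ along
    whose cycle $g_{\e_i}$ is a local isomorphism. After passing to a
    subsequence, either all the $p_i$ are saddles, or they converge to a
    point of $\Fix_n(g)\setminus C$.
  \item[(ii)] For a very general point of $\cP\times\C^*$, the map $g_\e$
    is admissible.
  \end{itemize}
\end{prop}
\begin{proof}
  For very general coordinates:
  \begin{itemize}
  \item[(1)] $L$ avoids $I^\pm_\infty(g)$ and the periodic points of $g$;
  \item[(2)] if $p$ and $g^k(p)$ lie on $L$, with $k\ge1$, then
    $Dg^k(T_pL)$ is transverse to $L$;
  \item[(3)] no orbit of $g$ meets $L$ three times;
  \item[(4)] $g^k(a)\notin L$ for $k\ne0$.
  \end{itemize}
  Indeed, (1) excludes countably many points, as $L\cap C=\emptyset$. By
  Lemma~\ref{lem:orbits}, $g$ is then a local isomorphism along every
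  orbit segment from $L$ to $L$. Now consider the map sending $p$ to the
  line through $p$ and $g^k(p)$. Its fiber over $L$ is
  $L\cap g^{-k}(L)$, so (2) follows from generic smoothness. By~(A3), the
  lines violating~(3) lie in the images of countably many curves under
  these maps. Finally, by~(2), condition~(4) excludes countably many
  points of $L$.

  Let us prove~(i). Passing to a subsequence, we may assume that
  $g_{\e_i}^j(p_i)\to y_j$ and $h_{\e_i}(g_{\e_i}^j(p_i))\to y_j'$ for
  $j\in\Z/n\Z$. Then $(y_j',y_{j+1})$ lies on the graph of $g$. Since
  $h_\e^{\pm1}\to\id$ locally uniformly off $L$, either $y_j=y'_j\notin L$
  or both points lie on $L$.

  Suppose first that some $y_j$ lies on $L$. The limit is then a cyclic
  sequence of orbit segments of $g$ from $L$ to $L$. At each junction
  $y_j\ne y_j'$ by~(3), and both points differ from $a$ by~(4). In the
  chart $s=1$, this means that $z\to0$ while $\e_i/z$ has a nonzero
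  limit. So the derivative of $h_{\e_i}$ there is
  $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ with
  $c=-\e_i/z^2\to\infty$. The derivatives along the segments converge to
  invertible matrices, whose lower left entries are nonzero by~(2).
  Hence the trace of $Dg_{\e_i}^n(p_i)$ tends to infinity while its
  determinant stays bounded, and $p_i$ is a saddle for large $i$.

  Otherwise $y_0\in\Fix_n(g)$, and we must exclude $y_0\in C$. Near such
  a point write $g_\e^{\pm n}-\id=v\,\Psi_\e$, where $v$ is an equation of
  $C$ and $\Psi_\e$ depends holomorphically on $\e$. The $p_i$ are zeros
  of $\Psi_{\e_i}$, so $\Psi_0(y_0)=0$. By~(A2) and~($**$), $u(y_0)$ is
  then a root of unity of order $d\ge2$ dividing $n$, and the zero has
  multiplicity $d-1$. By Lemmas~\ref{lem:SS} and~\ref{lem:hidden},
  $\Psi_\e$ has a zero of multiplicity at least $d-1$ at $y_0$ itself.
  So for small $\e$ this multiplicity is exactly $d-1$ and there is no
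  other zero nearby, a contradiction.

  We turn to~(ii), using the principle above. The last paragraph
  gives~(A2), and~(A3) persists by continuity. Saddles are isolated fixed
  points, and so are the fixed points of $g_\e^{\pm n}$ near an isolated
  point of $\Fix_n(g)$ when $\e$ is small. By~(i), $g_\e^n$ then fixes no
  curve pointwise except $C$. Finally,
  $I^-(g_\e)\subset I^-(g)\cup\{g(a)\}$. The forward $g$-orbits of these
  points avoid $I^+(g)$ and $L$, by stability, Lemma~\ref{lem:orbits},
  (1) and~(4). So for each $n$ and small $\e$, their first $n$ iterates
  under $g_\e$ avoid $I^+(g_\e)$. This gives~(A1).
\end{proof}

\subsection{Simple periodic points}
\begin{thm}\label{thm:simple}
  There is an algebraically stable birational selfmap of $X$ such that,
  for every $n$, all the points counted by $N_n$ have multiplicity one,
  and whose zeta function is meromorphic in the unit disk with the unit
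  circle as a natural boundary.
\end{thm}
\begin{proof}
  By Corollary~\ref{cor:product} and Remark~\ref{rmk:boundary}, the zeta
  function of every admissible map has the required property. We perturb
  $f$ twice.

  \smallskip
  \emph{Step 1.} Let $g:=f\circ h_\e$ for a very general point of
  $\cP\times\C^*$. It is admissible, and we claim that $Dg^{\pm n}$ is not
  unipotent at any point of $\Fix_n(g)\setminus C$. This is clear at
  singular periodic points. By Proposition~\ref{prop:perturb}~(i) and
  our principle, it suffices to treat, for small $\e\ne0$, the fixed
  points of $(f\circ h_\e)^n$ near a point $y_0\in\Fix_n(f)\setminus C$.
  If $y_0$ is singular, the claim follows by continuity. If it is
  regular, its orbit $(y_j)$ lies in $(\C^*)^2$. Since $f$ preserves
  $\omega$, the Jacobian determinant at a nearby fixed point is
  \begin{equation*}
    1+\e\sum_{j=0}^{n-1}(\operatorname{div}_\omega V)(y_j)+o(\e).
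  \end{equation*}
  The sum is nonzero by Lemma~\ref{lem:jets}, which proves the claim.

  \smallskip
  \emph{Step 2.} Fix $g$, and consider $g_\e=g\circ h_\e$ for a new
  choice of parameters. As before, it suffices to show that for very
  general coordinates and small $\e\ne0$, the fixed points of $g_\e^n$
  near a given $y_0\in\Fix_n(g)\setminus C$ are simple. Let $r$ be the
  period of $y_0$, put $k=n/r$, and let $G_\e=g_\e^{\pm r}$ be the
  perturbed return map. We may assume that $DG_0(y_0)$ has an eigenvalue
  $\xi$ with $\xi^k=1$. By Step~1, the other eigenvalue $\beta$ satisfies
  $\beta^k\ne1$. Let $e$ and $\eta$ be an eigenvector and an
  eigencovector for $\xi$, with $\eta(e)=1$.

  Suppose $\xi=1$. The number $\eta(\partial_\e G_\e(y_0))|_{\e=0}$ is a
  linear form in the values of $V$ along the cycle, in which $y_0$
  contributes $\pm\eta(V(y_0))$. So it is nonzero by
  Lemma~\ref{lem:jets}. Replacing $G_\e$ by $G_\e^k$ multiplies it by $k$.
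  As $\ker\eta$ is the image of $DG_0^k(y_0)-\id$, the equations
  $G_\e^k(p)=p$ cut out a smooth curve near $(y_0,0)$. On this curve $\e$
  is nonconstant, because $y_0$ is isolated in $\Fix_n(g)$. It is
  therefore unramified away from $(y_0,0)$, which means that the fixed
  points are simple for small $\e\ne0$.

  Suppose $\xi\ne1$. Then $y_0$ continues to a fixed point $y_\e$ of
  $G_\e$, with an eigenvalue $\xi_\e$. The derivative of $\xi_\e$ at
  $\e=0$ is a linear form in the $1$-jet of $V$ along the cycle. On
  linear jets supported at $y_0$ it equals
  $\pm\xi\,\eta(DV(y_0)e)$, so it is nonzero by Lemma~\ref{lem:jets}. Use
  linear coordinates centered at $y_\e$ that diagonalize $DG_0(y_0)$, and
  solve the $\beta$-component of $G_\e^k(p)=p$ by the implicit function
  theorem. There remains one equation $\tau\,\Theta(\tau,\e)=0$ in the
  other coordinate $\tau$. Up to a unit, $\Theta(0,\e)$ is
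  $\det(DG_\e^k(y_\e)-\id)$, which has a simple zero at $\e=0$. Thus
  $\Theta=0$ is a smooth curve $\e=\psi(\tau)$, where $\psi$ is
  nonconstant since $y_0$ is isolated. Again all the solutions are
  simple for small $\e\ne0$.
\end{proof}

\end{document}
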